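\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sq}{\mathord{/\!\!/}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\sPar}{\mathrm{sPar}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}

\title{The equivariant Chern character from super holonomy in an invariant frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berwick-Evans and Han that the bouquet of Chern characters is the trace of super holonomy on constant super loops in a quotient stack. In a frame translated by the group, super parallel transport is a linear ordinary differential equation with constant coefficient, and that coefficient is the equivariant curvature.
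\end{abstract}

\maketitle

\section{Introduction}

For a compact Lie group $G$ acting on a manifold $M$, the class of an equivariant vector bundle $V$ in ${\rm K}_G(M)\otimes\C$ generalizes both the character of a representation and the Chern character of a vector bundle. Given an invariant connection $\nabla$, Duflo--Vergne~\cite{DV} and Block--Getzler~\cite{BG} represent this class by differential forms on the fixed point sets,
\begin{equation}\label{eq:ch}
\ch(V,\nabla)_g(X)=\Tr\big(\mu^V(g)\circ e^{F(X)}|_{M^g}\big),\qquad g\in G,\ X\in\ZZ(g).
\end{equation}
Here $\mu^V$ is the action on $V$, $\ZZ(g)\subset\g$ is the Lie algebra of the centralizer of $g$, and $F(X)$ is the equivariant curvature (see Appendix~\ref{appen}). These forms make up the \emph{bouquet of Chern characters}.

When $G$ is trivial, Han~\cite{Han} recognized \eqref{eq:ch} as the trace of Dumitrescu's super parallel transport~\cite{D08} around constant super loops, and Dumitrescu~\cite{D12} extended this to superconnections. Finite groups are treated by Berwick-Evans~\cite{BE} and Stoffel~\cite{Stoffel}. For general $G$, Berwick-Evans and Han~\cite{BEH} obtained the whole bouquet from super loops in the stack $M\sq G$. Our aim is a simpler proof of their theorem.

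Write $\mu,p\colon G\times M\to M$ for the action and the projection. Forms are regarded as functions on $\Pi TM$ with the sign convention \eqref{eq:forms}, which is discussed in Remark~\ref{rmk:sign}.

\begin{thm}[{\cite[Theorem 1.1]{BEH}}]\label{thm1}
Transport along constant equivariant super paths yields a section
$$
\sPar_G(V,\nabla)\in\Omega^\bullet(G\times\g\times M;\Hom(p^*V,\mu^*V)),
$$
whose value at $(g,X)\in G\times \g$ is $\mu^V(g)\circ e^{F(X)}$. Over $\{g\}\times\ZZ(g)\times M^g$ it takes values in $\End(p^*V)$ and has trace $\ch(V,\nabla)_g$. On every family of constant equivariant super loops it equals the equivariant super holonomy, so the bouquet of Chern characters is the trace of this holonomy.
\end{thm}

The argument in \cite{BEH} splits a section into covariant components, squares the covariant derivative, evaluates the curvature on odd vector fields, and translates the result using the Cartan calculus. This produces an evolution equation whose generator differentiates along $M$. Its flow is then combined with the flow of a Lie derivative, and only in the combination do the derivatives cancel.

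We avoid these steps by a choice of frame. Translating a local frame of $V$ by $G$ trivializes $V$ along an entire equivariant super path, however far the orbit travels in $M$. In this frame the connection matrix does not depend on time or on the group variable, and the $G$-action is the identity matrix. The transport equation is then solved by one matrix exponential.

The ingredients have precedents. Expanding the transport equation in the odd variable in a local trivialization is the method of \cite{D12}, and the case $a=0$ of Proposition~\ref{prop:solve} is the computation made there for an ordinary connection. The description of the moment as the component of a connection along the group is standard; see \cite[\S7.1]{BGV}, and for circle bundles \cite{LM} and \cite{FP}, the latter in the context of ordinary equivariant holonomy. What we add is the use of the translated frame to solve the equivariant super transport equation. From \cite{BEH} we take only definitions.

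\section{Equivariant super parallel transport in an invariant frame}

Our conventions for supermanifolds are those of \cite{DM}. Let $(t,\theta)$ be the coordinates on $\R^{1|1}$, let $D=\partial_\theta+\theta\partial_t$, and let $S$ be a supermanifold of parameters.

\subsection{Constant equivariant super paths}

A map $\gamma\colon\R^{0|1}\times S\to M$ is the same as an $S$-point of $\Pi TM$. Write $x\colon S\to M$ for its restriction to $\theta=0$. In local coordinates on $M$,
$$
\gamma^*x^i=x^i+\theta\xi^i,\qquad \gamma^*f=f(x)+\theta\sum_i\xi^i\,\partial_if(x),
$$
with $\xi^i$ odd. We regard forms on $M$ as functions on $\Pi TM$, and hence on $S$, by
\begin{equation}\label{eq:forms}
f\,dx^{i_1}\cdots dx^{i_n}\longmapsto f(x)\,\xi^{i_n}\cdots\xi^{i_1}.
\end{equation}
This is a $C^\infty(M)$-linear isomorphism $\Omega^\bullet(M)\cong C^\infty(\Pi TM)$, natural in $M$ and multiplicative on even forms.

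\begin{defn}[{\cite[\S3]{BEH}}]
An $S$-family of \emph{constant equivariant super paths} is a pair $(a,\gamma)$ with $a\in\g(S)$ and $\gamma$ as above. It stands for the left principal bundle $P=G\times\R^{1|1}\times S$ with the equivariant map $\gamma_G(k,t,\theta)=k\cdot\gamma(\theta)$ to $M$ and the connection $A=\theta d\theta\otimes a$. The horizontal lift of $D$ is
$$
D_A=D-\theta a,
$$
where $a$ acts as a left-invariant vector field on $G$. A section $s$ of $\gamma_G^*V$ is \emph{equivariantly super parallel} if $\nabla_{D_A}s=0$.
\end{defn}

The horizontal path in $P$ starting at the identity of $G$ is
$$
\ell(t,\theta)=(e^{-ta},t,\theta),
$$
since the chain rule gives $D\circ\ell^*=\ell^*\circ D_A$. Let $V_t$ be the pullback of $V$ along $e^{-ta}\cdot x\colon S\to M$, and let $s(t)\in\Gamma(V_t)$ be the value of a section $s$ at $\ell(t,0)$. \emph{Equivariant super parallel transport} is the map $V_0\to V_1$ taking $s(0)$ to $s(1)$ for equivariantly super parallel $s$. Proposition~\ref{prop:solve} shows that it is well defined.

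\subsection{The invariant frame}

The \emph{moment} of $X\in\g$ is the endomorphism of $V$ given by covariant differentiation along orbits,
$$
m(X)v=\frac{\nabla}{d\epsilon}\Big|_{\epsilon=0}\,e^{\epsilon X}\cdot v .
$$
If $F$ is the curvature of $\nabla$, the equivariant curvature is $F(X)=F+m(X)$; we recall why in Appendix~\ref{appen}.

Locally in $S$, the map $\gamma$ lands in a coordinate chart $U$ on which $V$ has a frame $u$. Write $\nabla u=u\,\omega$ with $\omega=\sum_j\omega_j\,dx^j$. Then $(k,y)\mapsto k\cdot u(y)$ is a frame of $\mu^*V$ over $G\times U$. Its pullback along ${\rm id}_G\times\gamma$ trivializes $\gamma_G^*V$ for all $(k,t,\theta)$ at once. We call it the \emph{invariant frame}, and we use it to write sections as column vectors of functions on~$P$.

\begin{lem}\label{lem:frame}
In the invariant frame,
$$
\nabla_{D_A}=D_A+\alpha+\theta\big(\beta-m(a)\big),\qquad
\alpha=\sum_j\omega_j\,\xi^j,\quad \beta=\sum_{i,j}\partial_i\omega_j\,\xi^i\xi^j .
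$$
The matrices $\omega_j$, $\partial_i\omega_j$ and $m(a)$ are evaluated at $x$, so $\alpha$, $\beta$ and $m(a)$ depend only on $S$.
\end{lem}

\begin{proof}
Each $k\in G$ preserves $\nabla$. So on $G\times U$, for the coordinate field $\partial_j$ and a left-invariant field $X$,
$$
\nabla_{\partial_j}(k\cdot u)=k\cdot(u\,\omega_j),\qquad
\nabla_X(k\cdot u)=\frac{\nabla}{d\epsilon}\Big|_{\epsilon=0}ke^{\epsilon X}\cdot u=k\cdot(m(X)u).
$$
Thus the connection matrix is $\omega_j$ on $\partial_j$ and $m(X)$ on $X$. Since $D(\gamma^*x^j)=\xi^j$, its pullback to $P$ takes on $D-\theta a$ the value
\[
\sum_j(\gamma^*\omega_j)\,\xi^j-\theta\,\gamma^*m(a)=\alpha+\theta\beta-\theta\,m(a).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:solve}
Each $v\in\Gamma(V_0)$ is the initial value of a unique $G$-invariant equivariantly super parallel section. Every equivariantly super parallel section $s$, invariant or not, satisfies
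\begin{equation}\label{eq:transport}
s(t)=\mu^V(e^{-ta})\,e^{tF(a)}\,s(0).
\end{equation}
\end{prop}

\begin{proof}
We may work locally in $S$, because uniqueness makes the local sections glue. Let $\sigma$ be the column vector of $s$, and write $\ell^*\sigma=\sigma_0+\theta\sigma_1$ with $\sigma_0,\sigma_1$ defined on $\R\times S$. By Lemma~\ref{lem:frame}, and because $\alpha$ anticommutes with $\theta$, the pullback of $\nabla_{D_A}s=0$ along $\ell$ is
\begin{equation}\label{eq:expand}
(\sigma_1+\alpha\sigma_0)+\theta\big(\partial_t\sigma_0-\alpha\sigma_1+(\beta-m(a))\sigma_0\big)=0.
\end{equation}
This says that $\sigma_1=-\alpha\sigma_0$ and $\partial_t\sigma_0=(m(a)-\beta-\alpha^2)\sigma_0$. By \eqref{eq:forms},
$$
-\beta-\alpha^2=\sum_{i,j}(\partial_i\omega_j+\omega_i\omega_j)\,\xi^j\xi^i=d\omega+\omega\wedge\omega=F .
$$
The second equation is therefore $\partial_t\sigma_0=F(a)\sigma_0$, where $F(a)$ is an even matrix independent of $t$. So \eqref{eq:expand} has exactly one solution for each initial value, namely
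$$
\ell^*\sigma=(1-\theta\alpha)\,e^{tF(a)}\sigma_0(0).
$$
The invariant frame at $\ell(t,0)$ is $e^{-ta}\cdot u(x)$, which gives \eqref{eq:transport}.

Finally, $s$ is $G$-invariant exactly when $\sigma$ is independent of $k$. In that case $\ell^*\sigma=\sigma$ and $D_A\sigma=D\sigma$, so \eqref{eq:expand} is equivalent to $\nabla_{D_A}s=0$ on all of $P$. This proves existence and uniqueness.
\end{proof}

\section{Super holonomy and the bouquet of Chern characters}

\begin{defn}[{\cite[\S4]{BEH}}]
An $S$-family of \emph{constant equivariant super loops} is a family of paths $(a,\gamma)$ together with $h\in G(S)$ satisfying $\Ad_ha=a$ and $h\cdot\gamma=\gamma$. Then $A$ and $\gamma_G$ descend to the quotient $P/\Z$ by the action generated by
$$
\tau(k,t,\theta)=(kh,t+1,\theta).
$$
The \emph{equivariant super holonomy} is the transport $V_0\to V_1$, followed by the action $V_1\to V_0$ of the unique element of $G(S)$ that carries $\ell(1,0)$ to $\ell(0,0)$ in $P/\Z$.
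\end{defn}

For a fixed $h=g\in G$, these loops are parametrized by $\ZZ(g)\times\Pi TM^g$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take any family of paths $(a,\gamma)$ and any $h\in G(S)$. As in \cite{BEH}, let $\sPar_G(V,\nabla)$ be the transport $V_0\to V_1$ followed by the action of $he^a$. By \eqref{eq:transport},
$$
\sPar_G(V,\nabla)=\mu^V(he^a)\,\mu^V(e^{-a})\,e^{F(a)}=\mu^V(h)\circ e^{F(a)}\ \colon\ x^*V\to(h\cdot x)^*V .
$$
This formula is natural in $S$. For the universal family $S=G\times\g\times\Pi TM$ it is a section of $\Hom(p^*V,\mu^*V)$ over $S$. Equivalently, it is a form on $G\times\g\times M$ with values in that bundle, having components only along $M$.

On $\{g\}\times\ZZ(g)\times M^g$ the maps $p$ and $\mu$ agree. The section therefore restricts to the endomorphism-valued form $\mu^V(g)\circ e^{F(X)}|_{M^g}$, whose trace is \eqref{eq:ch}.

If $(h,a,\gamma)$ is a family of loops, then
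$$
he^a\cdot\ell(1,0)=(h,1,0)=\tau(\ell(0,0)).
$$
So $he^a$ is the group element in the definition of the equivariant super holonomy, and the holonomy equals $\sPar_G(V,\nabla)$.
\end{proof}

\begin{rmk}\label{rmk:sign}
The order of the factors in \eqref{eq:forms} fixes a sign. The order-preserving identification $dx^{i_1}\cdots dx^{i_n}\mapsto\xi^{i_1}\cdots\xi^{i_n}$ differs from \eqref{eq:forms} by $(-1)^j$ on forms of degree $2j$. With that identification, the same holonomy reads $\mu^V(g)\circ e^{-F+m(X)}$, in agreement with the formula $e^{-\nabla^2}$ of \cite{D12}. The intermediate formulas in \cite{BEH} preserve the order but arrive at $+F$. For $D=\partial_\theta+\theta\partial_t$, our computation shows that this sign requires \eqref{eq:forms} on even forms. Nothing else depends on the choice.
\end{rmk}

\appendix

\section{The equivariant curvature and the moment}\label{appen}

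We use the conventions of \cite[\S7.1]{BGV}. For $X\in\g$, a point $y\in M$ and a section $w$ of $V$, put
$$
X_M(y)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}e^{-\epsilon X}\cdot y,\qquad
(\mathcal{L}^V(X)w)(y)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}e^{\epsilon X}\cdot w(e^{-\epsilon X}\cdot y).
$$
With $\iota_X$ denoting contraction with $X_M$, the \emph{equivariant curvature} is
$$
F(X)=(\nabla-\iota_X)^2+\mathcal{L}^V(X).
$$
It is $\Omega^\bullet(M)$-linear by Cartan's formula, and it sends a section $w$ to $Fw-\nabla_{X_M}w+\mathcal{L}^V(X)w$. Covariantly differentiating the two occurrences of $\epsilon$ in $\mathcal{L}^V(X)w$ one at a time gives $\mathcal{L}^V(X)w=m(X)w+\nabla_{X_M}w$. Hence
$$
F(X)=F+m(X).
$$
The closedness of the forms \eqref{eq:ch} and their compatibility as $g$ varies, which make them a bouquet, are established in \cite{BG,DV}. Neither property is used above.

\end{document}
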